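\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\newcommand{\Int}{\mathop{\mathrm{Int}}\nolimits}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Simplified relative trisection maps]{Simplified relative trisection maps on $4$--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every compact connected smooth $4$--manifold $M$ with nonempty boundary admits a simplified relative trisection map inducing any prescribed open book structure on $\partial M$. The singular value set of such a map has no crossings. The manifold need not be orientable, its boundary may be disconnected, and the binding may be empty. This strengthens Saeki's existence theorem for relative trisection maps and answers his question about simplified ones. For oriented $M$, we deduce that every open book structure on $\partial M$ extends to a broken Lefschetz fibration over the $2$--disk with embedded and directed round image.
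\end{abstract}

\maketitle

\section{Introduction}\label{section1}

Trisections of $4$--manifolds, due to Gay and Kirby \cite{GK2}, arise from generic maps to the $2$--disk by pulling back three sectors. In general the fold images of such a map cross each other inside three Cerf graphics. The map is called \emph{simplified} when there are no crossings. Baykur and Saeki \cite{BS} proved that every closed connected orientable $4$--manifold has a simplified trisection map, and Baykur and Morgan \cite{BM} did the same for nonorientable ones.

For a $4$--manifold with boundary, a relative trisection induces an open book structure on the boundary, and this structure can be prescribed \cite{GK2, Cas, CGP}. The nonorientable theory was developed by Miller and Naylor \cite{MN}. Recently, Saeki \cite[Theorem~3.1]{Sae} showed that any open book structure on the boundary of a compact connected orientable $4$--manifold extends to a relative trisection map. One Cerf graphic remains in his construction, and it is left open in \cite[Remark~3.2]{Sae} whether a simplified map always exists. As far as we know, maps without crossings have been available only under additional hypotheses. One can perturb an achiral Lefschetz fibration over the disk (see \cite{Cas, MO}), but then the manifold must have no $3$--handles and the open book structure is restricted. The broken fibrations over the disk of Gay--Kirby \cite[Corollary~5.3]{GK1} also require the absence of $3$--handles, and those of Hughes \cite{Hu} require a branched covering with orientable embedded branch locus.

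In this paper we answer Saeki's question affirmatively and also remove the orientability hypothesis. That is, \emph{every open book structure on the nonempty boundary of a compact connected $4$--manifold extends to a simplified relative trisection map} (Theorem~\ref{main}). The given open book structure is not stabilized or otherwise changed. Definitions are collected in Section~\ref{section2}.

Rather than removing crossings from a given map, we build the map from the center of the disk outwards, by operations that create no crossings. This is done in Section~\ref{section3}, which settles the orientable case. The plan of splitting off a $2$--handlebody and then matching open book structures comes from the work of Etnyre--Fuller \cite{EF} and Gay--Kirby \cite{GK1} on closed manifolds. Lemmas~\ref{three} and~\ref{hopf} are upside-down versions of the tricks used in \cite{GK1} to modify concave boundaries. We also need to change the homology class of the plane field of an open book structure. For this we use the move $\partial U$ of Piergallini and Zuddas \cite{PZ}, which was applied to general relative trisections in \cite{CIMT}. We undo this move with a single fold circle, following the model of the Auroux--Donaldson--Katzarkov fibration on $S^4$ \cite{ADK}, \cite[\S3]{GK1}.

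The orientable case depends on the Giroux--Goodman theorem \cite{GG}, for which no nonorientable counterpart seems to be known (see \cite[Remark~6.10]{MN}). In Section~\ref{section4} we get around this. We show that the orientable case can be applied to one orientable part of a nonorientable $3$--manifold at a time. Such local changes connect any two open book structures whose monodromies have the same determinant on homology, and a twisted version of $\partial U$ reverses this determinant. Section~\ref{section5} contains the application to broken Lefschetz fibrations.

We work in the smooth category and round corners without comment. Manifolds are not assumed to be orientable unless we say so. We write $I=[0,1]$, and $S(f)$ for the singular point set of a map $f$.

\section{Preliminaries}\label{section2}

In this section, we fix terminology and state the known results on which the construction relies.

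\begin{defn}\label{ob}
An \emph{open book structure} $OB=(B,\varphi)$ on a closed $3$--manifold $Y$ consists of a link $B$, the \emph{binding}, and a fibration $\varphi : Y\setminus B\to S^1$ which is the angular coordinate on a tubular neighborhood $T(B)=B\times D^2$. A \emph{page} $P$ is a fiber of $\varphi$ on $Y\setminus\Int T(B)$. The binding may miss some or all components of $Y$. As in \cite[proof of Theorem~3.1]{Sae}, the monodromy is understood to preserve each component of $P$. Equivalently, $P$ meets each component of $Y$ in a connected surface. This is automatic on the components which meet $B$.
\end{defn}

Let $M$ be a compact $4$--manifold with an open book structure $OB$ on $\partial M$, and give $M$ corners along $\partial T(B)$. A map $f:M\to D^2$ is \emph{compatible} with $OB$ if it is a submersion near $\partial M$, is the projection on $T(B)$, and coincides with $\varphi$ on $f^{-1}(\partial D^2)=\partial M\setminus\Int T(B)$.

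An \emph{indefinite fold}, an \emph{indefinite cusp} and a \emph{Lefschetz singularity} are singular points with the respective local models
$$(t,\,x_1^2-x_2^2-x_3^2),\qquad (t,\,x_1^3+tx_1+x_2^2-x_3^2),\qquad (z_1,z_2)\mapsto z_1z_2 .$$
No condition on orientations is imposed. When $M$ is oriented, a Lefschetz singularity is \emph{positive} if the charts can be chosen to preserve orientations. The image of an indefinite fold is normally oriented by the direction in which the fiber changes by a $2$--handle attachment. By a \emph{nest} we mean a finite, possibly empty, family of disjoint normally oriented simple closed curves in $\Int D^2$, possibly with cusps, such that the disks they bound are totally ordered by inclusion and each normal direction points out of the corresponding disk.

\begin{defn}
Let $f:M\to D^2$ be compatible with $OB$ and injective on $S(f)$.
\begin{enumerate}
\item We call $f$ a \emph{simplified relative trisection map} if it has only indefinite folds and cusps, and $f(S(f))$ is a nest consisting of some inner curves with three cusps each and some outer curves without cusps.
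\item We call $f$ a \emph{concentric fibration} if it has only indefinite folds and Lefschetz singularities, the fold image is a nest, and all Lefschetz values lie in the innermost region.
\end{enumerate}
We say that $OB$ is \emph{extendable} over $M$ if there is a concentric fibration compatible with it.
\end{defn}

In (1), the disk can be cut into three sectors, each of which meets every curve in one arc and contains one cusp of every inner curve. Thus these maps are the relative trisection maps of \cite{Sae} whose Cerf graphics are all trivial. Extendability depends only on the isotopy class of $OB$, since isotopies of $\partial M$ extend over $M$.

We use three always-realizable moves \cite{Bay, Lek}, \cite[\S3]{BS}. A \emph{push} carries a Lefschetz value across a fold image, against its normal direction. A \emph{wrinkling} replaces a Lefschetz singularity by a circle whose image is a small embedded outward directed curve with three cusps. An \emph{unsink} smooths out a cusp and creates a Lefschetz singularity, which can be taken positive if $M$ is oriented. Orientability plays no role here: the last two moves are supported in a ball, and a push only requires moving a vanishing cycle off the two feet of a $1$--handle.

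The next lemma is the last step of the proof of \cite[Theorem~7.1]{BS}.

\begin{lem}\label{wrinkle}
If $OB$ is extendable over $M$, then there is a simplified relative trisection map $M\to D^2$ compatible with $OB$.
\end{lem}

\begin{proof}
Wrinkle one Lefschetz singularity of a concentric fibration, push the other Lefschetz values into the new curve, and repeat.
\end{proof}

\begin{thm}[Harer \cite{Har}, see also \cite{EF}; Miller--Ozbagci {\cite[Theorem~1.1]{MO}}]\label{harer}
A compact connected $4$--manifold, orientable or not, built from handles of index at most $2$ admits a fibration over $D^2$ with only Lefschetz singularities, whose fiber is connected and has nonempty boundary. In particular, some open book structure with nonempty binding is extendable over it.
\end{thm}

An open book structure with nonempty binding on a closed connected oriented $3$--manifold $Y$ determines a homotopy class of cooriented plane fields. It is defined by a $1$--form which is a positive multiple of $d\arg\varphi$ outside $T(B)$ and equals $\lambda(r)\,du+r^2\,d\arg\varphi$ on $T(B)$. Here $u$ is the coordinate of the oriented binding, $r$ is the radius of $D^2$, and $\lambda\geq0$ is positive near $0$ and zero near $1$. For two open book structures, let $d(OB,OB')\in H_1(Y;\Z)$ be the class of the curve along which their plane fields, in general position, agree with opposite coorientations. It satisfies $d(OB,OB')+d(OB',OB'')=d(OB,OB'')$.

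\begin{thm}[Giroux--Goodman {\cite[Theorem~1]{GG}}]\label{gg}
If $d(OB,OB')=0$, then $OB$ and $OB'$ become isotopic after finitely many plumbings of positive and negative Hopf bands.
\end{thm}

Finally, for a diffeomorphism $h$ of a compact connected surface $P$ with nonempty boundary, put
$$\e(h)=\det\bigl(h_*:H_1(P;\Q)\to H_1(P;\Q)\bigr)\in\{\pm1\}.$$
A Dehn twist acts unipotently, so it has $\e=1$. The \emph{sign} $\e(OB)$ of an open book structure with page $P$ is that of its monodromy.

\section{Construction of a simplified relative trisection map}\label{section3}

We can now state our main result.

\begin{thm}\label{main}
Let $M$ be a compact connected $4$--manifold, orientable or not, whose boundary is nonempty and possibly disconnected. Then every open book structure $OB$ on $\partial M$ is extendable over $M$. Consequently, there is a simplified relative trisection map $f:M\to D^2$ compatible with $OB$.
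\end{thm}

We begin with two ways of enlarging a concentric fibration $f:M\to D^2$ with page $P$.

\smallskip
(A) Let $E$ be a compact surface glued to $P$ along arcs and circles of $\partial P=B$. Glue $E\times D^2$ to $M$ along the corresponding part of $B\times D^2$ and extend $f$ by the projection. No singularity is created. The page becomes $P\cup E$ and the monodromy is extended by the identity.

\smallskip
(B) Suppose that $\varphi$ fibers a closed surface in $\partial M\setminus T(B)$ over $S^1$, each fiber being a two-sided simple closed curve in a page. Thicken each page outwards and attach a $3$--dimensional $2$--handle along this curve. This attaches a \emph{round $2$--handle}, possibly twisted, to $M$. The added part is a bundle over $S^1$ of elementary cobordisms. The bundle projection and a fiberwise Morse function, used as polar coordinates, extend $f$ to a map onto a larger disk. There is one new fold circle, whose image is embedded, outermost and outward directed. So the new map is again a concentric fibration.

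\smallskip
Next, let $f_i:M_i\to D_i\cong D^2$, $i=1,2$, be concentric fibrations with the same connected page $P$, where $\partial P\neq\emptyset$. Glue $D_1$ to $D_2$ along boundary arcs, and glue $M_1$ to $M_2$ fiberwise over these arcs. The boundary of this \emph{boundary fiber sum} has an open book structure with page $P$, whose monodromy is the product of the two monodromies.

\begin{lem}\label{sum}
This open book structure is extendable over $M_1\cup M_2$.
\end{lem}

\begin{proof}
The map $f=f_1\cup f_2$ has two nests side by side. We move the first one over the second.

Take an arc $\ell\subset D_1$ from the innermost region of $f_1$ to the gluing arc which crosses each fold circle once and avoids the Lefschetz values. Then $f^{-1}(\ell)$ is obtained from $P\times I$ by attaching $1$--handles. As $P$ is connected, we may choose a gradient-like vector field for which all their feet lie in the interior of a small disk $b$ close to $\partial P$. Since $f_2$ is a projection near $\partial P\times D_2$, the disk $b$ extends to a product $b\times D_2\subset M_2$.

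Let $\Omega\subset\Int(D_1\cup D_2)$ be a disk obtained by joining a thin neighborhood of $\ell$ to a disk in $\Int D_2$ whose interior contains $f_2(S(f_2))$. By the choices above, a collar of $\partial b$ extends to a product $S^1\times I\times\Omega\subset f^{-1}(\Omega)$ on which $f$ is the projection. It separates $f^{-1}(\Omega)$ into two parts $U_0$ and $U_1$, with $U_j$ adjacent to $S^1\times\{j\}\times\Omega$. Here $U_1$ misses the boundary of $M_1\cup M_2$ and contains the fold points of $f_1$ over $\Omega$, while $U_0$ contains $S(f_2)$.

Choose an isotopy $\Phi_s$, $s\in I$, of $\Omega$ which is supported in $\Int\Omega$, starts at the identity, is stationary near $s=0,1$, and carries the parallel fold arcs of $f_1$ completely across $f_2(S(f_2))$. Replace $f$ by $\Phi_1\circ f$ on $U_1$ and by $(\theta,s,z)\mapsto\Phi_s(z)$ on $S^1\times I\times\Omega$. The latter map is a submersion, so no singular point is created. The first nest now surrounds the second one. Pushing the Lefschetz values to the innermost region gives a concentric fibration.
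\end{proof}

In particular, extendability is preserved when we attach a $2$--handle along a two-sided curve in such a page with framing $\pm1$ relative to the page. Indeed, this is the boundary fiber sum with a fibration having one Lefschetz singularity.

Suppose that the monodromy of $OB$ is the identity on a neighborhood $\delta\times I$ of a properly embedded arc $\delta\subset P$. Then $\partial M$ contains $\partial(\delta\times D^2)\times I$, and we can attach the $3$--handle $(\delta\times D^2)\times I$ along it. The new boundary has an open book structure whose page is $P$ cut along $\delta$.

\begin{lem}\label{three}
This $3$--handle attachment preserves extendability.
\end{lem}

\begin{proof}
Using (A), attach a band $\delta'\times I$ to $P$ along $\partial\delta\times I$, so that $(\delta\cup\delta')\times I$ is an annulus. Then apply (B) to the torus $(\delta\cup\delta')\times S^1$. Up to a collar, we have added $Z\times I$ to $M$, where
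$$Z=(\delta'\times D^2)\cup(e\times S^1)$$
and $e$ is a disk with boundary $\delta\cup\delta'$. Now $Z$ is obtained by revolving the disk $(\delta'\times[0,1])\cup e$ about the arc $\delta'\times\{0\}$. Hence there is a diffeomorphism $Z\cong\delta\times D^2$ which is the identity on the boundary and preserves the angular coordinate. So $Z\times I$ is the required $3$--handle, with the required open book structure.
\end{proof}

\begin{lem}\label{hopf}
Suppose that $\partial M$ is connected and oriented, and that $OB'$ is obtained from $OB$ by plumbing a Hopf band. Then $OB$ is extendable over $M$ if and only if $OB'$ is.
\end{lem}

\begin{proof}
The plumbing adds a band $E$ to the page, and adds to the monodromy a Dehn twist along a curve $c$ running once over $E$. Attach to $\partial M\times I$ the $1$--handle $E\times D^2$ and then the Lefschetz $2$--handle along $c$. These handles cancel, so we obtain a product cobordism with $OB$ on the lower end and $OB'$ on the upper end. Attaching it to $M$ along the lower end preserves extendability, by (A) and Lemma~\ref{sum}. Seen from the upper end, the same cobordism consists of a Lefschetz $2$--handle which removes the Dehn twist, followed by the $3$--handle associated with the cocore of $E$. So attaching it along the upper end also preserves extendability, by Lemmas~\ref{sum} and~\ref{three}.
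\end{proof}

A \emph{section} of an open book structure on $Y$ is a knot $s\subset Y\setminus T(B)$ which $\varphi$ maps diffeomorphically onto $S^1$. By the connectedness in Definition~\ref{ob}, every component of $Y$ contains a section. If $Y$ is connected and $B\ne\emptyset$, then every free homotopy class of loops contains one. Indeed, $\pi_1(P)\to\pi_1(Y)$ is onto, and the product of a meridian of $B$ with any loop in $P$ is homotopic to a section.

Let $\Delta=\{x^2+y^2\leq9\}$. A section $s$ has a neighborhood
$$U=\R\times_\sigma\Delta=(\R\times\Delta)/\bigl((t+2\pi,p)\sim(t,\sigma(p))\bigr)$$
on which $\varphi=e^{it}$. Here $\sigma$ is the identity if $s$ preserves orientation, and $\sigma(x,y)=(-x,y)$ otherwise. Fix a function $g:\Delta\to\C$ which equals $x^2-1+iy$ for $x^2+y^2\leq4$, equals $1$ near $\partial\Delta$, and in between is a convex combination of the two with coefficients depending on the radius. Then $g\circ\sigma=g$, and $g$ takes values in $(-\infty,0]$ only on the segment $[-1,1]\times\{0\}$. Its zeros $(\pm1,0)$ are nondegenerate and have degrees $\pm1$.

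Replacing $\varphi$ on $U$ by $e^{it}g/|g|$, we get a new open book structure $OB_s$, whose binding is the union of $B$ and $\R\times_\sigma\{(\pm1,0)\}$. For $\sigma=\mathrm{id}$, this is the move $\partial U$ of \cite{PZ}.

\begin{lem}\label{twist}
\textup{(1)} If $Y=\partial M$ and $OB_s$ is extendable over $M$, then so is $OB$.

\textup{(2)} If $Y$ is connected and oriented and $B\neq\emptyset$, then $d(OB,OB_s)=\pm[s]$, with a sign independent of $s$.

\textup{(3)} If $Y$ is connected, $B\neq\emptyset$ and $s$ reverses orientation, then $\e(OB_s)=-\e(OB)$.
\end{lem}

\begin{proof}
For small $\eta>0$, the set $\{|g|\leq\eta\}$ consists of two disks $\Delta_\pm$ around $(\pm1,0)$. We identify each with $D^2$ by $g/\eta$.

(1) Attach a $3$--dimensional $1$--handle $[-1,1]\times D^2$ to $\Delta$ along $\Delta_\pm$. If $\sigma\neq\mathrm{id}$, let it act on the handle by $(v,w)\mapsto(-v,w)$. Attach $\R\times_\sigma([-1,1]\times D^2)$ to $M$ accordingly. The coordinate $e^{it}w$ identifies this piece with $E\times D^2$, where $E=\R\times_\sigma[-1,1]$ is an annulus or a M\"obius band. So this is operation (A) applied to $OB_s$. In the new boundary, $U$ is replaced by $\R\times_\sigma\Delta_1$, where $\Delta_1$ is $\Delta$ with a tube. The fibration there is $e^{it}g_1$, where $g_1:\Delta_1\to S^1$ equals $w$ on the tube and $g/|g|$ elsewhere.

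Let $\theta$ be a $\sigma$--invariant real function vanishing near $\partial\Delta$. Multiplying $g_1$ by $e^{i\theta}$ changes the fibration only by the isotopy
\begin{equation}\label{shear}
(t,p)\mapsto(t+\tau\theta(p),p),\qquad\tau\in I.
\end{equation}
The regular level $c=g_1^{-1}(-1)$ consists of the segment of the $x$--axis between $\Delta_-$ and $\Delta_+$ and the arc $[-1,1]\times\{-1\}$ on the tube. It is an invariant two-sided simple closed curve, and by \eqref{shear} we may assume that $g_1\equiv-1$ near $c$. Attach a $3$--dimensional $2$--handle along $c$, extend $\sigma$ over it, and attach the mapping torus of this handle to the $4$--manifold. This is operation (B).

The two $3$--dimensional handles cancel $\sigma$--equivariantly, since their union is a thickened half-disk standing symmetrically on the $x$--axis. Hence the resulting manifold is $M$ with a piece of collar attached inside $U$. Its open book structure agrees with $OB$ outside $U$. On $U$ it is given by $e^{it}g_2$, where $g_2:\Delta\to S^1$ is invariant and equals $1$ near $\partial\Delta$. Since $\Delta$ is a disk, $g_2=e^{i\theta}$ with $\theta$ as above. By \eqref{shear}, this open book structure is isotopic to $OB$.

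(2) Choose the coordinates $(t,x,y)$ to be positive. On $U$, the plane field of $OB$ is defined by $dt$, and that of $OB_s$ by
$$(|g|^2+\lambda)\,dt+|g|^2\,d\arg g .$$
Here $\lambda$ is supported in $\Delta_+\cup\Delta_-$, satisfies $\pm\lambda\geq0$ on $\Delta_\pm$, and is nonzero at $(\pm1,0)$. The coefficient of $dt$ can be negative only on $\Delta_-$. On this disk the second term vanishes only at $(-1,0)$, and it does so transversely. Thus the two plane fields are opposite exactly along $S^1\times\{(-1,0)\}$, with a multiplicity $\pm1$ that depends only on the model.

(3) Put $P_0=P\setminus\Int\Delta$. The page of $OB_s$ is $P_0\cup Q$, where $Q\subset U$ is the graph $t=-\arg g$. So $Q$ is obtained from $\Delta\setminus\Int(\Delta_+\cup\Delta_-)$ by cutting along the segment between $\Delta_-$ and $\Delta_+$ and regluing by $\sigma$. It is a projective plane with two holes, and its boundary circles $\partial\Delta$ and $b$ form a basis of $H_1(Q;\Q)$. Therefore
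$$H_1(P_0\cup Q;\Q)=H_1(P_0;\Q)\oplus\Q[b].$$
The new monodromy fixes $b$ and agrees on $P_0$ with the old monodromy $h$. Hence $\e(OB_s)=\e(h|_{P_0})$. Since $\partial P\neq\emptyset$, the sequence
$$0\to\Q[\partial\Delta]\to H_1(P_0;\Q)\to H_1(P;\Q)\to0$$
is exact. As $h$ reverses $\partial\Delta$, we get $\e(h|_{P_0})=-\e(h)$.
\end{proof}

\begin{prop}\label{all}
Let $M$ be a compact connected $4$--manifold with connected boundary $Y$. Let $OB$ and $OB_0$ be open book structures on $Y$ with nonempty bindings. If $OB_0$ is extendable over $M$, then so is $OB$.
\end{prop}

\begin{proof}[Proof when $Y$ is orientable]
By Lemma~\ref{twist}(2), there is a section $s$ of $OB$ with $d(OB,OB_s)=d(OB,OB_0)$. Then $d(OB_s,OB_0)=0$, so $OB_s$ is extendable by Theorem~\ref{gg} and Lemma~\ref{hopf}. By Lemma~\ref{twist}(1), so is $OB$.
\end{proof}

The nonorientable case of the proposition is proved in Section~\ref{section4}, using Theorem~\ref{main} for orientable manifolds. This is not circular, because for orientable $M$ the following proof needs only the case just established.

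\begin{proof}[Proof of Theorem~\textup{\ref{main}}]
By Lemma~\ref{twist}(1), we may assume that the binding $B$ meets every component of $\partial M$.

Choose a handle decomposition of $M$ with one $0$--handle and no $4$--handles, and let $X$ be the union of the handles of index at most $2$. Then $\partial X$ is connected, and the closure of $M\setminus X$ is obtained from $\partial M\times I$ by attaching $1$--handles $(\delta\times D^2)\times I$, where $\delta$ is an arc. After an isotopy, each foot $\delta\times D^2$ is attached to $B\times D^2$ by the product of an embedding $\delta\to B$ and the identity. Indeed, an embedding of a ball in a connected $3$--manifold is determined up to isotopy by at most an orientation, and we are free to reverse the embedding of $\delta$.

We thus obtain an open book structure $OB^+$ on $\partial X$. Its page is the page of $OB$ with bands $\delta\times I$ attached, and its monodromy is the identity on these bands. By Theorem~\ref{harer} and Proposition~\ref{all}, $OB^+$ is extendable over $X$. The pair $(M,OB)$ is recovered from $(X,OB^+)$ by attaching the $3$--handles associated with the arcs $\delta$. So $OB$ is extendable over $M$ by Lemma~\ref{three}. The last assertion follows from Lemma~\ref{wrinkle}.
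\end{proof}

\begin{rk}
The connectedness convention in Definition~\ref{ob} cannot be dropped. For a simplified relative trisection map, the curves with cusps have nonseparating vanishing cycles, so the monodromy around them preserves each fiber component. At each further circle, the component containing the vanishing cycle is preserved by the monodromy and splits into at most two pieces. Hence the boundary monodromy cannot cyclically permute three or more components.
\end{rk}

\begin{rk}
Because it uses Theorem~\ref{gg}, our proof gives no bound on the genus of the central fiber.
\end{rk}

\section{Changing open book structures on a nonorientable boundary}\label{section4}

In this section, we complete the proof of Proposition~\ref{all}. Fix $M$ with connected boundary $Y$. We call two open book structures on $Y$ \emph{equivalent} if both or neither of them is extendable over $M$. The surfaces denoted by $R$, $S$, $\Sigma$ and $K$ are compact and connected with nonempty boundary, and their diffeomorphisms are the identity near the boundary.

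\begin{defn}
A \emph{block} on $\Sigma$ is a compact $3$--manifold $N$ together with an identification $\partial N=\partial(\Sigma\times I)$. An \emph{isomorphism} of blocks is a diffeomorphism respecting these identifications. The \emph{closure} of $N$ is obtained by gluing the top to the bottom and filling in $\partial\Sigma\times D^2$. Equivalently, it is $N\cup_\partial(\Sigma\times I)$.
\end{defn}

Blocks are multiplied by stacking, and a block on a subsurface is extended to $\Sigma$ by the product. We regard a diffeomorphism $\phi$ of $\Sigma$ as a block by taking its mapping cylinder, and write compositions in the order of stacking. The closure of $\phi$ carries the open book structure $(\Sigma,\phi)$ with page $\Sigma$ and monodromy $\phi$.

Let $E$ be a family of disjoint bands attached to $\Sigma$, and let $N$ be a block on $\Sigma\cup E$. We put
$$N_E=N\cup(E\times I),$$
where a new copy of $E\times I$ is glued along the part of $\partial(E\times I)$ that lies in $\partial N$. Then $N_E$ is a block on $\Sigma$ with the same closure as $N$, and $(N'N)_E=N'N_E$ for every block $N'$ on $\Sigma$.

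The following lemma allows us to use the orientable case locally.

\begin{lem}\label{replace}
Let $S\subset R$, and let $E_0$ and $E_1$ be disjoint families of bands attached along $\partial S\cap\partial R$ such that $S^+=S\cup E_0\cup E_1$ is orientable. Let $\psi$ be a diffeomorphism of $R$ and $\nu_j$ a diffeomorphism of $S\cup E_j$, $j=0,1$. Suppose that an isomorphism $(\nu_0)_{E_0}\cong(\nu_1)_{E_1}$ of blocks on $S$ is given, and that the closures of $\psi\nu_0$ and $\psi\nu_1$ are identified with $Y$ compatibly with it. Then $(R\cup E_0,\psi\nu_0)$ and $(R\cup E_1,\psi\nu_1)$ are equivalent.
\end{lem}

\begin{proof}
Put $N_j=(\nu_j)_{E_j}=\nu_j\cup(E_j\times I)$. Let $L_j=\nu_j\cup(E_{1-j}\times I)$ be the mapping cylinder of $\nu_j$ extended to $S^+$. Let $W=N_0\times I$, with its upper end identified with $N_1$ by the given isomorphism. Regrouping the four pieces, we get
$$\partial W=N_0\cup_\partial N_1=L_0\cup_\partial L_1 .$$
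Thus $\partial W$ has an open book structure with page $S^+$, whose two halves are $L_0$ and $L_1$. Since $W$ is connected and orientable, this structure is extendable over $W$ by the orientable case of Theorem~\ref{main}. By (A), this remains true when all the blocks are extended from $S$ to $R$. We keep the notation $N_j$, $L_j$ and $W=N_0\times I$ for the extended objects.

Suppose that $(R\cup E_0,\psi\nu_0)$ is extendable over $M$. First attach $E_1\times D^2$ by (A). Next attach $W$ along $L_0$. This is a boundary fiber sum, and it changes the open book structure to $(R\cup E_0\cup E_1,\psi\nu_1)$. The monodromy is now the identity on $E_0$, so we can attach the $3$--handles $E_0\times D^2$. By Lemmas~\ref{sum} and~\ref{three}, $(R\cup E_1,\psi\nu_1)$ is extendable over the resulting manifold $M'$.

Each component of $(E_0\cup E_1)\times D^2$ is a $4$--ball which meets $W$ in a $3$--ball, namely a component of $(E_0\cup E_1)\times I$. We absorb these $4$--balls into $W$ as pieces of collar. After this, $W$ meets $M$ exactly in $\nu_0\cup(E_0\times I)=N_0$, and the rest of $\partial W$ is $\nu_1\cup(E_1\times I)=N_1$. Hence $M'=M\cup_{N_0}(N_0\times I)\cong M$, by a diffeomorphism that induces the given identification of the boundaries. The converse follows by symmetry.
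\end{proof}

For a two-sided simple closed curve $c\subset\Int\Sigma$, let $[c]$ be the block obtained from $\Sigma\times I$ by surgery along $c\times\{1/2\}$ with the surface framing. A \emph{word} on $\Sigma$ is a finite sequence of such blocks and of diffeomorphisms. A \emph{presentation} of $Y$ is a word together with a diffeomorphism from the closure of its product to $Y$.

A presentation can be turned into an open book structure as follows. Given a letter $[c]$, choose an arc $\gamma$ from $c$ to $\partial\Sigma$ with interior disjoint from $c$. A regular neighborhood $A$ of $c\cup\gamma$ is an annulus, which we orient. Attach a small band $E$ to the arc $A\cap\partial\Sigma$ so that $A\cup E$ is a pair of pants. Its boundary-parallel curves are $c$, a small curve $a$ running over $E$, and the band sum $c'$ of $c$ and $a$. Writing $t_a$ and $t_{c'}$ for the right-handed Dehn twists, we have an isomorphism of blocks on $A$,
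\begin{equation}\label{resolve}
(t_a\,t_{c'}^{-1})_E\cong[c].
\end{equation}
Indeed, $(t_a)_E$ describes a Hopf plumbing, so it is the trivial block. In it, $c'$ is isotopic to $c$, and the surface framing of $c'$ is one less than that of $c$. The twist $t_{c'}^{-1}$ is the surgery along $c'$ with its surface framing plus one, which proves \eqref{resolve}. Replacing all letters $[c]$ in this way, with disjoint bands, we obtain an open book structure on $Y$. We call its equivalence class the \emph{class} of the presentation.

\begin{lem}\label{local}
\textup{(1)} The class of a presentation does not depend on the choices made.

\textup{(2)} Let $S\subset\Sigma$, and let $E$ be a possibly empty family of bands attached along $\partial S\cap\partial\Sigma$ such that $S\cup E$ is orientable. Let $u$ be a word on $S$ and $v$ a word on $S\cup E$, with an isomorphism $u\cong v_E$ of blocks on $S$. Then replacing a subword $u$ of a presentation by $v$, by means of this isomorphism, does not change the class.
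\end{lem}

\begin{proof}
Cyclic permutations of a word do not affect the resulting open book structure, so we may assume that the letters under consideration come last.

(1) We change the choices for one letter $[c]$ at a time. Suppose first that the two arcs $\gamma_0$ and $\gamma_1$ are disjoint. Then a regular neighborhood $S$ of $c\cup\gamma_0\cup\gamma_1$ is an annulus. Lemma~\ref{replace} applies, whichever isomorphisms \eqref{resolve} were chosen, with $R$ the union of $\Sigma$ and the bands of the other letters. In particular, we may replace an arc by a parallel copy, and so assume in general that $\gamma_0$ and $\gamma_1$ are transverse. If they meet, follow $\gamma_1$ from $c$ to its first point on $\gamma_0$, and then follow $\gamma_0$ to $\partial\Sigma$. A push-off of this arc misses $\gamma_0$ and meets $\gamma_1$ in fewer points than $\gamma_0$ does. We conclude by induction.

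(2) After adding a strip to $S$ if necessary, we may assume that $S$ meets $\partial\Sigma$ in an arc away from $E$. For the letters of $u$ and $v$, choose arcs in $S$ and $S\cup E$, respectively, which end on this arc. For the other letters, make the same choices in both words. Then Lemma~\ref{replace} applies.
\end{proof}

We next relate presentations to Heegaard splittings. A \emph{sutured compression body} $C$ on $K$ is obtained from $K\times I$ by attaching $1$--handles to $K\times\{1\}$. Its boundary consists of $K=K\times\{0\}$, the suture $\partial K\times I$, and a surface $\Sigma$. A \emph{disk system} is the family of cocores of such a handle structure. Any two disk systems are related by isotopies and slides of one disk over another. This is proved by the usual outermost arc argument, which does not use orientations (see \cite[Appendix~B]{Bon}).

If $\alpha=\alpha_1\cup\dots\cup\alpha_n\subset\Sigma$ bounds a disk system, then $C$ is identified with the union of $\Sigma\times I$ and $2$--handles along $\alpha$, uniquely up to isotopy fixing $\Sigma$ and the suture. The block $[\alpha]=[\alpha_1]\cdots[\alpha_n]$ is then the double of $C$ along $K$.

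\begin{defn}
Let $K\subset Y$ be an embedded cooriented surface, and let $Y_K$ be the block on $K$ obtained by cutting $Y$ along it. A \emph{marked splitting} with \emph{base} $K$ consists of a Heegaard splitting $Y_K=C'\cup_\Sigma C$ into sutured compression bodies on the bottom and the top, together with a diffeomorphism $\iota:C\to C'$ which is the identity on $K$ and on the suture. Its \emph{sign} is $\e(\phi)$, where $\phi=\iota|_\Sigma$.
\end{defn}

If we cut $Y$ along $\Sigma$ instead of $K$, we get $C\cup_KC'$, which $\iota$ identifies with the double of $C$. So a marked splitting and a disk system of $C$ give a presentation $[\alpha]\phi$ of $Y$. Conversely, a presentation of this form with $\Sigma\setminus\alpha$ connected gives a marked splitting, whose base is the middle level of $[\alpha]$. An open book structure is the special case $\alpha=\emptyset$, with a page as base.

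The class of $[\alpha]\phi$ does not depend on the disk system or on its ordering. Indeed, a slide or a transposition involves two curves in a pair of pants $S$, and the two corresponding blocks on $S$ are doubles of the same compression body. So Lemma~\ref{local}(2) applies, and we may speak of the class of a marked splitting.

Let $G$ be the group of isotopy classes of diffeomorphisms of $C$ which fix $K$ and the suture pointwise. We call such a diffeomorphism \emph{local} if, for some disk system and some orientable $S\subset\Int\Sigma$ with $\partial S\cap\alpha=\emptyset$, it is supported in the union of $S\times I$ and the $2$--handles along $\alpha\cap S$. Local diffeomorphisms generate a subgroup $G_0\subset G$. It is normal, because the disk system is arbitrary. A local diffeomorphism restricts to a product of Dehn twists on $\Sigma$, so $G_0$ lies in the kernel of the homomorphism $\e:G\to\{\pm1\}$ given by $H\mapsto\e(H|_\Sigma)$.

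\begin{lem}\label{moves}
Each of the following changes can be made to a marked splitting without changing its class or its sign.
\begin{enumerate}
\item Stabilize the Heegaard splitting, keeping the base.
\item Cut the base along a given nonseparating properly embedded arc.
\item Replace $\iota$ by $\iota\circ H$, where $H\in G_0$.
\end{enumerate}
\end{lem}

\begin{proof}
In each case we apply Lemma~\ref{local}(2) to $[\alpha]\phi$. Note that a block on a disk whose closure is $S^3$ is a ball, and so is isomorphic to the trivial block.

(1) Let $S$ be a small disk meeting $\partial\Sigma$ in an arc. Attach two bands $E$ so that $S\cup E$ is a torus with one hole. Take a curve $a$ in it and a diffeomorphism $\tau$ of it such that $\tau(a)$ meets $a$ transversely once. The closure of $[a]\tau$ is $S^3$ with its genus one splitting. So $[\alpha\cup a]\tau\phi$ is a presentation of the same class. It has the same base and sign, and its Heegaard splitting is the stabilization of the given one.

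(2) Isotope the arc off the feet of the $1$--handles, so that it becomes an arc $\delta\subset\Sigma\setminus\alpha$. Let $S$ be a thin neighborhood of $\delta$. Attach a band $E$ to its two ends so that $S\cup E$ is an annulus, with core $c$. The closure of $[c]$ on this annulus is the result of an integral surgery along $S^1\times\{\mathrm{pt}\}\subset S^1\times S^2$, which is $S^3$. So the presentation $[\alpha\cup c]\phi$ on $\Sigma\cup E$ has the same class, and it clearly has the same sign. Its base is the closure of $K\setminus S$ with two disks attached along one arc each. This surface is isotopic in $Y$ to $K$ cut along the given arc.

(3) We may assume that $H$ is local, and use the corresponding $\alpha$ and $S$. The identity on one half of the double and $H$ on the other half give an isomorphism between the blocks $[\alpha\cap S]\,H|_S$ and $[\alpha\cap S]$ on $S$. It carries the presentation given by $\iota\circ H$ to the one given by $\iota$.
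\end{proof}

The next lemma uses the familiar description of $G$ by motions of handles (compare \cite{MM}).

\begin{lem}\label{group}
If $K$ is nonorientable and $C$ has at least one $1$--handle, then $\e:G\to\{\pm1\}$ is onto and its kernel is $G_0$.
\end{lem}

\begin{proof}
We first show that each slide of a disk system is realized by a local diffeomorphism. Suppose that the $j$--th disk is replaced by its band sum with the $i$--th disk along an arc $\gamma$, which joins a foot of the $i$--th handle to a foot of the $j$--th. Continue $\gamma$ over the $j$--th handle, and return to the starting point by an arc avoiding $\gamma$ and the feet. This gives a simple loop $\lambda$. Since $K$ is nonorientable, the returning arc can be chosen so that $\lambda$ is two-sided. Dragging the foot of the $i$--th handle around $\lambda$, in the appropriate direction, takes the $j$--th disk to the band sum and preserves the other disks. This diffeomorphism is local, because a regular neighborhood of $\alpha_i\cup\lambda\cup\alpha_j$ in $\Sigma$ is orientable. It follows that $G_0$ acts transitively on the isotopy classes of disk systems.

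Now fix a handle structure in which both feet of the $i$--th handle lie in a disk $e_i$, the disks $e_i$ are disjoint and lie in a disk $e\subset\Int K$, and the union $V$ of $e\times I$ and the handles is orientable. This is possible, because dragging one foot around a one-sided loop changes the orientability of a handle. By the previous paragraph, every coset of $G_0$ contains an element $H$ which preserves the union of these handles. Such an $H$ restricts to a diffeomorphism of $K\times I$, so its restriction to $K\times\{1\}$ is homotopic, and hence isotopic, to the identity relative to the boundary. Since $C$ is a handlebody, an element of $G$ is determined by its restriction to $\Sigma$. Thus $H$ is given by a motion of the feet in $K$, up to twists along the cocores.

Call $H$ \emph{pure} if it maps each foot to itself preserving its orientation. We claim that pure elements lie in $G_0$. Combing the braid traced by the feet, we write $H$ as a product of twists along cocores and of drags of a single foot along orientation preserving loops in the complement of the other feet. The fundamental group of this complement is generated by standard crosscap loops $y_k$ and boundary loops $z_l$. Its orientation preserving subgroup is normally generated by the elements $y_1y_k$ and $z_l$. These are represented by two-sided simple loops, and so are their conjugates, since conjugations are induced by diffeomorphisms. A drag along a two-sided simple loop is local, with $S$ a pair of pants. A twist along a cocore is local, with $S$ an annulus. This proves the claim.

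Let $\rho_i\in G$ drag $e_i$, together with its handle, around a one-sided loop, so that $e_i$ returns by a reflection preserving each of the two feet. Diffeomorphisms supported in $V$ are local, and they realize every permutation of the feet that respects their pairing. So modulo $G_0$ we may assume that $H$ maps each foot to itself. It then reverses both feet of a given handle or neither of them. Hence it is the product of a pure element and some of the $\rho_i$. The element $\rho_1^2$ is pure. So is $\omega\rho_1\omega^{-1}\rho_i$, where $\omega$ is supported in $V$ and exchanges the first and the $i$--th handles. Therefore $G/G_0$ is generated by $\rho_1$ and has order at most two.

Finally, let $T_i\subset\Sigma$ be the torus with one hole bounded by $\partial e_i$. There is an exact sequence
$$0\to\bigoplus_iH_1(T_i;\Q)\to H_1(\Sigma;\Q)\to H_1(K;\Q)\to0 .$$
The map $\rho_1$ reverses the orientation of $T_1$, fixes the other $T_i$, and acts trivially on $H_1(K;\Q)$. So $\e(\rho_1)=-1$, and the lemma follows.
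\end{proof}

\begin{lem}\label{samebase}
Two marked splittings with the same nonorientable base and the same sign have the same class.
\end{lem}

\begin{proof}
By the Reidemeister--Singer theorem, the two Heegaard splittings of $Y_K$ become isotopic relative to $\partial Y_K$ after stabilizations. (Its proof by Cerf theory \cite{Cerf} needs no orientation. One joins two Morse functions by a generic path of ordered functions fixed near the boundary. The level surface between indices $1$ and $2$ then changes by an isotopy, except at births and deaths of pairs of indices $1$ and $2$.) By Lemma~\ref{moves}(1), we may therefore assume that the splittings coincide and have at least one handle. The two markings then differ by an element $H\in G$ with $\e(H)=1$. Now apply Lemmas~\ref{group} and~\ref{moves}(3).
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{all}} when $Y$ is nonorientable]
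The structure $OB$ has an orientation reversing section. By Lemma~\ref{twist}(1) and (3), we may thus assume that $\e(OB)=\e(OB_0)$.

The pages $P$ of $OB$ and $P_0$ of $OB_0$ are nonorientable, since they are two-sided and their fundamental groups map onto $\pi_1(Y)$. Each of them can be shrunk to a thin neighborhood of a graph, so after isotopies they are disjoint. Join them by a band compatible with the coorientations, to get a surface $K=P\natural P_0\subset Y$.

Choose a Heegaard splitting $Y_K=C'\cup_\Sigma C$ with at least one handle. The two compression bodies have the same number of handles, namely $(\chi(K)-\chi(\Sigma))/2$. As in the proof of Lemma~\ref{group}, each of them is the boundary connected sum of $K\times I$ and an orientable handlebody. So a marking $\iota$ exists. By Lemma~\ref{group}, we can choose it with sign $\e(OB)$.

Cutting $K$ successively along nonseparating arcs which reduce $P_0$ to a disk, we obtain a surface isotopic to $P$. By Lemmas~\ref{moves}(2) and~\ref{samebase}, our marked splitting has the same class as $OB$. Cutting along arcs in $P$ instead, we see that it has the same class as $OB_0$. Hence $OB$ and $OB_0$ are equivalent. This proves the proposition, and with it Theorem~\ref{main} in all cases.
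\end{proof}

\section{A decomposition into a PALF and round handles}\label{section5}

In this section, $M$ is oriented. By a \emph{PALF} we mean a fibration over $D^2$ with only positive Lefschetz singularities, whose fiber is connected with nonempty boundary and whose vanishing cycles are homologically nontrivial. In \cite[Corollaries~5.3 and~5.4]{Sae}, Saeki decomposes $M$ into a PALF and a sutured compression body bundle over $S^1$, and obtains a broken Lefschetz fibration whose round image may have crossings. Theorem~\ref{main} sharpens both statements.

\begin{cor}\label{blf}
Let $M$ be a compact connected oriented $4$--manifold with nonempty boundary, and let $OB$ be any open book structure on $\partial M$. Then there is a concentric fibration $M\to D^2$ compatible with $OB$ all of whose Lefschetz singularities are positive and have nonseparating vanishing cycles. If the binding is nonempty, then $(M,OB)$ is obtained from a PALF by successively attaching round $2$--handles as in \textup{(B)}.
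\end{cor}

\begin{proof}
Take the simplified relative trisection map of Theorem~\ref{main}. Unsink all its cusps to positive Lefschetz singularities, and push their values to the innermost region. The fold image is still a nest.

We check the vanishing cycles as in \cite[Lemma~5.2]{Sae}. The one produced by an unsink meets the vanishing cycle of an adjacent fold transversely once, so it is nonseparating. A push adds a tube to the fiber away from these two curves, so it stays nonseparating.

Finally, $M$ is obtained from the preimage of a disk in the innermost region, containing all the Lefschetz values, by attaching one round $2$--handle for each fold circle. Since $M$ is connected, so is the central fiber. Its boundary is the binding.
\end{proof}

\begin{rk}
On a closed $4$--manifold, the round locus of a broken Lefschetz fibration over $S^2$ with embedded round image can also be made connected \cite{BS}. No such statement holds for concentric fibrations. A round $2$--handle consists of a $2$--handle and a $3$--handle, so the number of fold circles is at least the third Betti number of $M$.
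\end{rk}

\end{document}
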